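\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Det}{Det}
\allowdisplaybreaks
\title{Discrepancy for non-uniform measures in growing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the smallest star-discrepancy which $N$ points can achieve for the worst probability measure on $[0,1]^d$, when $d$ may grow with $N$. Uniformly for $d\le N$ it equals $\sqrt d\,N^{f(d/\log N)-1+o(1)}$, where $f$ increases from $0$ towards $1/2$ without reaching it. Thus the Monte Carlo rate can be beaten by a power of $N$ for all measures exactly when $d=O(\log N)$. It can be beaten by an unbounded factor as soon as $\log N/(d^{1/3}\log d)\to\infty$. We also replace the explicit bound of Aistleitner and Dick by
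\[
D_N^*\le \frac{100\sqrt{\log d}}{\pi^{d-1}(d-1)!}\,\frac{(\log N+5d)^{d-1/2}}{N}\qquad(d\ge2,\ N\ge1).
\]
For $d\ge3$ this is optimal up to a factor $O(1)\,e^{o(d)}$ if $d=o(\log N)$, and up to an absolute constant if $\log N\ge Cd^2\log d$. The upper bounds come from singular value estimates for triangular truncation. The lower bounds come from measures which force most points of a good approximation into their support.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on $[0,1]^d$. An \emph{anchored box} is a product of intervals $[0,t_i]$ or $[0,t_i)$. The \emph{star-discrepancy} of $x_1,\dots,x_N\in[0,1]^d$ with respect to $\mu$ is
\[
D_N^*(x_1,\dots,x_N;\mu)=\sup_{A\text{ anchored}}\Big|\frac1N\sum_{n=1}^N\one_A(x_n)-\mu(A)\Big|.
\]
Closed boxes alone give the same supremum. Through the Koksma--Hlawka inequality this quantity controls the error of equal-weight integration against $\mu$. We are interested in
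\[
\Delta(N,d)=N\sup_\mu\inf_{x_1,\dots,x_N}D_N^*(x_1,\dots,x_N;\mu).
\]
By projection, $\Delta(N,d)$ is non-decreasing in $d$, and it is at least $1/2$.

Improving on Beck \cite{Beck}, Aistleitner and Dick \cite{AD} proved the first of the two estimates
\begin{equation}\label{AD}
\Delta(N,d)\le63\sqrt d\,(2+\log_2N)^{(3d+1)/2},\qquad \Delta(N,d)\le2^{13}\sqrt{dN}.
\end{equation}
The second is their explicit form of the Monte Carlo bound of \cite{HNWW}. Later work has concentrated on fixed $d$. Aistleitner, Bilyk and Nikolov \cite{ABN} deduced $\Delta(N,d)=O_d((\log N)^{d-1/2})$ from Nikolov's bound \cite{Nik} for Tusn\'ady's coloring problem. Wei \cite{Wei}, Wengiel \cite{Wen} and Lei \cite{Lei} showed that Nikolov's bound is sharp. This does not bound $\Delta$ from below, because the points $x_n$ need not lie in the support of $\mu$. For $d\ge3$, M.~Ullrich \cite{Ull} proved $\Delta(N,d)\ge(\log N)^{d-1-o(1)}$.

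The first estimate in \eqref{AD} is trivial once $d\ge\log N/\log\log N$. At the other end, Dick \cite{Dick} obtained lower bounds of Monte Carlo type in regimes where $d$ and $N$ are polynomially related. In between, the coloring problem is known to have polynomially large discrepancy for $d\asymp\log N$; see \cite{CL,MNT}.

The aim of this paper is to describe $\Delta(N,d)$ in the whole range of $d$. Logarithms are natural. The constants $c,C>0$, and those implied by $O$ and $\asymp$, are absolute; they may change from line to line.

\begin{theorem}\label{th1}
There is a continuous, concave, strictly increasing function $f\colon[0,\infty)\to[0,\frac12)$ such that
\[
\Delta(N,d)=\sqrt d\;N^{f(d/\log N)+o(1)}\qquad(N\to\infty),
\]
uniformly in $1\le d\le N$. It satisfies $f(\alpha)=\alpha\log\frac{e}{\pi\alpha}+O(\alpha^2\log^2\alpha)$ as $\alpha\to0$, and
\[
\frac{c}{\sqrt{\alpha\log^3\alpha}}\le\frac12-f(\alpha)\le\frac C{\log\alpha}\qquad(\alpha\ge2).
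\]
\end{theorem}

So discrepancy $N^{-1+o(1)}$ is attainable for all measures if and only if $d=o(\log N)$. The second estimate in \eqref{AD} can be improved by a power of $N$ if and only if $d=O(\log N)$. The next three theorems give finer information on both sides of this transition. Put
\[
\Phi(L,d)=\frac{\sqrt{\log d}}{\pi^{d-1}(d-1)!}\,L^{d-1/2}.
\]

\begin{theorem}\label{th2}
Let $d\ge2$ and $N\ge1$. For every Borel probability measure $\mu$ on $[0,1]^d$ there are points with
\[
D_N^*(x_1,\dots,x_N;\mu)\le\frac{100\,\Phi(\log N+5d,d)}N .
\]
\end{theorem}

\begin{theorem}\label{th3}
Write $L=\log N$. If $3\le d\le cL$, then
\[
\Delta(N,d)\ge c\,\Phi(L,d)\exp\Big(-C\,\frac{d^2}L\log^2\frac Ld\Big).
\]
Moreover, for each $d\ge3$ there is one measure $\mu$ such that, for every $N$ with $L\ge Cd^2\log d$, all $N$-point sets satisfy $D_N^*(x_1,\dots,x_N;\mu)\ge c\,\Phi(L,d)/N$.
\end{theorem}

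In particular $\Delta(N,d)\asymp\Phi(\log N,d)$ for $d\ge3$ and $\log N\ge Cd^2\log d$, and
\[
\Delta(N,d)^{1/(d-1/2)}\sim\frac{e\log N}{\pi d}\qquad\text{whenever } d\to\infty,\ d=o(\log N).
\]
The measure in Theorem~\ref{th3} is harder to approximate than Lebesgue measure for all large $N$. The existence of such a measure was left open in \cite{Ull}.

\begin{theorem}\label{th4}
Let $N\ge2$, $1\le d\le N$ and $\alpha=2+d/\log N$. Then
\[
c\sqrt{dN}\,N^{-C/\log\alpha}\le\Delta(N,d)\le C\sqrt{dN}\,N^{-c/\sqrt{\alpha\log^3\alpha}}.
\]
\end{theorem}

The upper bound is $o(\sqrt{dN})$ as soon as $\log N/(d^{1/3}\log 2d)\to\infty$. Thus the number of points needed to beat the Monte Carlo bound is far from exponential in $d$.

Sections~\ref{s2} and~\ref{s3} contain the tools for the upper and the lower bounds. Section~\ref{s4} gives an application to the inverse of the discrepancy, Section~\ref{s5} lists what remains open, and Section~\ref{s6} contains the remaining proofs.

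\section{Discrepancy of matrices and triangular truncation}\label{s2}

A \emph{box matrix} in dimension $d$ is the incidence matrix of finitely many anchored boxes (rows) and points of $[0,1]^d$ (columns). Let $\disc(n,d)$ be the maximum of $\min_{\chi}\|M\chi\|_\infty$ over box matrices $M$ with at most $n$ columns, where $\chi$ runs over sign vectors. The transference principle (see \cite{ABN}) gives
\begin{equation}\label{transfer}
\Delta(N,d)\le\sum_{j\ge1}2^{1-j}\disc(2^jN,d).
\end{equation}
Indeed, the cube is an anchored box, so a coloring of $2n$ points can be balanced at the price of doubling its discrepancy. Keeping one color class then changes the empirical measure of each box by at most $\disc(2n,d)/n$. Start from $2^JN$ independent samples of $\mu$, halve $J$ times, and let $J\to\infty$.

For real $n\ge1$ let $\Det(n,d)$ be the maximum of $|\det M|^{1/r}$ over $r\times r$ box matrices with $r\le n$. By Hadamard's inequality $1\le\Det(n,d)\le\sqrt n$. Matou\v sek \cite{Mat} showed that the discrepancy of an $m\times n$ matrix is at most $C\log(2mn)\sqrt{\log 2n}$ times the corresponding maximum over its square submatrices. Hence
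\begin{equation}\label{mat}
\disc(n,d)\le Cd\log^{3/2}(2n)\Det(n,d).
\end{equation}

We use two theorems of Banaszczyk \cite{Ban1,Ban2}. Let $v_1,\dots,v_n$ have Euclidean norm at most $1$, and let $K$ be closed, convex and symmetric. If $K$ has standard Gaussian measure at least $\frac12$, then some signed sum of the $v_i$ lies in $5K$. If the measure is at least $1-\frac1{2n}$, then for some signs all partial sums lie in $5K$.

The vectors will come from factorizations, as in \cite{MNT,Nik}. Let $\gamma_2(M)$ be the least $\gamma$ such that $M_{ij}=\langle u_i,v_j\rangle$ with $|u_i|\le\gamma$ and $|v_j|\le1$. For matrices, $\|\cdot\|_q$ denotes the Schatten norm and $\circ$ the entrywise product. It is classical (see \cite[Chapter~5]{Pis}) that
\begin{equation}\label{dual}
\gamma_2(M)=\max_{\|X\|_\infty\le1}\|M\circ X\|_\infty=\max_{|u|=|v|=1}\|M\circ uv^T\|_1 .
\end{equation}
A \emph{truncation} is a map $(\T X)_{ij}=X_{ij}\one[x_j\le t_i]$ with real numbers $x_j,t_i$. Entrywise multiplication by a box matrix is a composition of $d$ truncations. We use this once with each formula in \eqref{dual}.

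\begin{lemma}\label{l1}
A box matrix in dimension $d$ with at most $n$ columns satisfies
\[
\gamma_2(M)\le\frac{(\log n+5d)^d}{\pi^d\,d!}.
\]
\end{lemma}

The eigenvalue count below is a finite form of a classical argument for Volterra operators \cite{GK}. The relation between truncation and the Calder\'on operator is also known \cite{STZ}. What matters here is to keep the constant $1/\pi$ through all $d$ steps.

\begin{proof}
Let $\|X\|_{(m)}$ be the sum of the $m$ largest singular values $s_j(X)$.

Let $\Pi$ be an orthogonal projection of rank $r$, and put $B_{jl}=i\operatorname{sgn}(l-j)\Pi_{jl}$. Then $B$ is Hermitian, and $B+i\Pi$ is triangular with diagonal entries $i\Pi_{jj}$. Let $\lambda>0$ not be an eigenvalue of $B$. For $0\le t\le1$ the eigenvalues $z_j(t)$ of $B+it\Pi$ lie in the closed upper half-plane. None equals $\lambda$, since for $t>0$ an eigenvector would lie in $\ker\Pi$. So $\varphi(t)=\sum_j\arg(z_j(t)-\lambda)$, with arguments in $[0,\pi]$, is a continuous argument of
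\[
\det(B-\lambda+it\Pi)=\det(B-\lambda)\prod_{j\le r}(1+it\beta_j),\qquad\beta_j\in\R .
\]
Thus $\varphi(1)-\varphi(0)\le\pi r/2$. If $B$ has $N_+$ eigenvalues above $\lambda$, then
\[
\varphi(1)-\varphi(0)=\pi N_+-\sum_j\arctan(\Pi_{jj}/\lambda)\ge\pi N_+-r/\lambda .
\]
Reversing the order of the indices replaces $B$ by $-B$. Therefore $s_j(B)\le2r/(\pi(j-r))$ for $j>r$. Together with $\|B\|_2\le\sqrt r$ this gives
\[
\|B\|_{(2m)}\le\sqrt2\,r+\frac{2r}\pi\log\frac{2m}r\qquad(m\ge r).
\]

Let $X$ be a partial isometry of rank $r$. Then $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ is a difference of two projections of rank $r$. Order its indices by the numbers $t_i,x_j$, with columns first in case of ties. Multiplying its entries by $i\operatorname{sgn}(l-j)$ gives a matrix which has each nonzero singular value of $2\T X-X$ twice. Since $\frac{1+\sqrt2}2+\frac{\log2}\pi<\frac45+\frac2\pi$, we obtain
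\begin{equation}\label{kyfan}
\|\T X\|_{(m)}\le\min(m,r)\Big(\frac45+\frac2\pi+\frac1\pi\Big|\log\frac mr\Big|\Big)
\end{equation}
for $m\ge r$. The case $m<r$ follows by duality: $\T$ is self-adjoint, and $\|\cdot\|_{(m)}$ is the largest inner product with a partial isometry of rank $m$.

For functions on $(0,n]$ define the symmetric, positivity preserving operator
\[
Sh(t)=\frac45h(t)+\frac1\pi\int_0^n\frac{h(u)}{\max(t,u)}\,du .
\]
The right side of \eqref{kyfan} equals $\int_0^rS\one_{(0,m]}$. For $X$ with at most $n$ columns and non-increasing $h\ge0$, write $X\prec h$ if $\|X\|_{(m)}\le\int_0^mh$ for $m=1,\dots,n$. Decompose such an $X$ as $\sum_r(s_r-s_{r+1})X_r$, with partial isometries $X_r$ of rank $r$. As $S\one_{(0,m]}$ is non-negative and non-increasing,
\[
\|\T X\|_{(m)}\le\int_0^n s_{\lceil t\rceil}\,S\one_{(0,m]}(t)\,dt\le\int_0^n h\,S\one_{(0,m]}=\int_0^mSh .
\]
So $X\prec h$ implies $\T X\prec Sh$.

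Put $h_j(t)=w^j/(\pi^jj!)$ with $w=\log(n/t)+4j$. From $(1+v/w)^j\le e^{v/4}$ we get $t^{-1}\int_0^th_j\le\frac43h_j(t)$. Hence
\[
Sh_j(t)\le\pi^{-j-1}\Big(\frac{w^{j+1}}{(j+1)!}+\Big(\frac{4\pi}5+\fr43\Big)\frac{w^j}{j!}\Big)\le h_{j+1}(t).
\]
If $\|X\|_\infty\le1$, then $X\prec h_0=1$, and so $M\circ X\prec h_d$. Consequently
\[
\|M\circ X\|_\infty\le\frac1{\pi^dd!}\int_0^\infty(\log n+4d+v)^de^{-v}\,dv\le\frac{(\log n+5d)^d}{\pi^dd!}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l2}
For $0<\delta\le c$, a box matrix in dimension $d$ with at most $n$ columns satisfies
\[
\gamma_2(M)\le n^{1/2-\delta}\exp\big(Cd\,\delta^3\log^3(1/\delta)\big).
\]
\end{lemma}

Iterating the Schatten norm of one truncation, whose exact value was found by Long \cite{Long}, would give only $d\delta^2$ in the exponential. We combine a commutator estimate in the style of Rochberg and Weiss \cite{RW} with a distinction between large and small deleted sets. A similar distinction gives the exponent $1/3$ in the quantum protocol for disjointness in \cite{BGK}.

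\begin{proof}
Let $1/q=1/2+\delta$. We use the three lines theorem for Schatten norms, and Matsaev's theorem that truncations are uniformly bounded in $\|\cdot\|_p$ for $4/3\le p\le4$ \cite{GK}. We also use the uniform convexity inequality of \cite{BCL} in its tangent form: if $\|U\|_q=1$ and $J$ is the norming functional of $U$, then
\begin{equation}\label{bcl}
\|U+V\|_q^2\ge1+2\langle J,V\rangle+(q-1)\|V\|_q^2 .
\end{equation}
Sets of rows or columns are identified with coordinate projections.

\emph{Claim.} Let $U=\T Z$ with $\|U\|_q=1$. Suppose that every position deleted by $\T$ lies in the rows $a$ or in the columns $b$. Suppose also that $\|aU\|_q,\|Ub\|_q\le\sigma\le1$, and that $\tau=1/(8\log(e/\sigma))$ is at least $2\delta$. Then $\|Z\|_q\ge1-C(\delta\sigma/\tau)^2$.

To prove this, take a singular value decomposition $U=\sum s_ix_iy_i^*$ with $s_i>0$, and set $U_z=\sum s_i^{qz}x_iy_i^*$. Then $U_{1/q}=U$ and $U_{1/q-2\delta}=J$. The norm $\|aU_z\|_{1/\Re z}$ is at most $1$ on the lines $\Re z=0,1$, and at most $\sigma$ on $\Re z=1/q$. So it is at most $\sigma^{1-3\tau}\le2\sigma$ on $\Re z=1/q\pm\tau$. The function $(I-\T)(aU_z)$ vanishes at $z=1/q$. Divide it by $z-1/q$ and interpolate between the last two lines. With $q'=q/(q-1)$ this gives
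\[
\|(I-\T)(aJ)\|_{q'}\le C\delta\sigma/\tau ,
\]
and the same holds for $Jb$. For $V=Z-U$ we have $V=aV+(I-a)Vb$, and hence $|\langle J,V\rangle|\le C(\delta\sigma/\tau)\|V\|_q$. The claim follows from \eqref{bcl}. With $\sigma=1$ it shows that $\T$ has norm at most $1+C\delta^2$.

Define $G(X)=\max_{|u|=|v|=1}\|X\circ uv^T\|_q$. We show that
\begin{equation}\label{step}
G(\T X)\le\big(1+C\delta^3\log^3(1/\delta)\big)G(X).
\end{equation}
Let $G(X)=1$, $Z=X\circ uv^T$ and $U=\T Z$. Give row $i$ the mass $u_i^2$ and column $j$ the mass $v_j^2$. A submatrix of $Z$ with row mass $p_1$ and column mass $p_2$ has norm at most $\sqrt{p_1p_2}$.

Put $s=C_1\delta\log(1/\delta)$ with a large constant $C_1$. Let $a$ consist of the rows with the smallest $t_i$ and $b$ of the columns with the largest $x_j$, each of total mass $s$. To arrange this we may split a row or column into two copies sharing its mass, which changes no norm. By the staircase shape of $\T$, one of two cases occurs.

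In the first case all of $a\times b$ is deleted. Then $U=\T Z'$ with $Z'=Z-aZb$. Since $q\le2$, the quantity $\|\cdot\|_q^q$ is subadditive under partitions of the rows. Therefore
\[
\|Z'\|_q^q\le(1-s)^{q/2}(1+s^{q/2})\le1-s^2+C\delta s\log(1/s)\le1-s^2/2 ,
\]
and $\|U\|_q\le(1+C\delta^2)\|Z'\|_q\le1$.

In the second case every deleted position lies in the rows $a$ or the columns $b$. We have $\|aU\|_q,\|Ub\|_q\le2\sqrt s$. If $\|U\|_q\ge1$, the claim applied to $Z/\|U\|_q$ gives $\|U\|_q\le1+C\delta^2s\log^2(1/s)$. This proves \eqref{step}.

The all-ones matrix has $G=1$. Apply \eqref{step} $d$ times, and note that $\gamma_2(M)\le n^{1/2-\delta}G(M)$ by \eqref{dual} and H\"older's inequality.
\end{proof}

\section{Gaussian processes indexed by boxes}\label{s3}

For a signed measure $\nu$ let $\|\nu\|_*$ be the supremum of $|\nu(A)|$ over anchored boxes. For a finite set $P$ we regard vectors in $\R^P$ as signed measures. A \emph{counting measure} is a finite, possibly empty, sum of Dirac measures on the cube. For every $\nu\ge0$ of mass at most $N$,
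\begin{equation}\label{place}
\Delta(N,d)\ge\inf\{\|Q-\nu\|_*:Q\text{ a counting measure}\}.
\end{equation}
To see this, shrink $\nu/N$ into $[0,\frac12]^d$, put the missing mass at $(1,\dots,1)$, and test only boxes inside $[0,\frac12]^d$.

As in \cite{Ull}, we choose a random measure and count its possible approximations. An arbitrary point carries about $d\log N$ bits, which is too much for sharp bounds. We avoid this loss by forcing almost all points into the support. Say that $P$ has \emph{cost} at most $V$ if there is a linear combination $g=\sum c_A\one_A$ of anchored boxes with
\[
\sum|c_A|\le V,\qquad g=0\text{ on }P,\qquad g\ge1\text{ on }[0,1]^d\setminus P .
\]
Below, $w$ is a standard Gaussian vector in $\R^P$. We use Anderson's inequality \cite{And}: adding a constant or an independent vector to a centered Gaussian vector does not increase the probability of a symmetric convex set.

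\begin{lemma}\label{l3}
For each $\ve>0$ there are $c_\ve,n_\ve>0$ with the following property. Let $P$ have $n\ge n_\ve$ points and cost at most $V$, and let $D\ge1$ satisfy
\[
VDd\log(n+1)\le n,\qquad\p(\|w\|_*\le D)\le e^{-\ve n}.
\]
Then there is $\nu\in[0,1]^P$ such that $\|Q-\tau\nu\|_*\ge c_\ve D$ for all $\tau\in[1,2]$ and all counting measures $Q$.
\end{lemma}

\begin{proof}
Fix an integer $a\ge1$ with $\p(|w_p|\le a)\ge e^{-\ve/2}$, and then a small $\eta\le1/(2a)$. With probability at least $e^{-\ve n/2}$ the weights $\nu_p=\eta(a+w_p)$ all lie in $[0,2a\eta]$.

Suppose that this happens and that $\|Q-\tau\nu\|_*\le\eta D/2$. After rounding $\tau$ to a multiple of $1/(4an)$ in $[1,2]$, the distance is at most $\eta D$. So $Q$ has at most $5a\eta n$ points. Integrating $g$ shows that at most $\eta VD$ of them lie outside $P$.

Let $\mathcal G$ consist of the closed anchored boxes whose corners lie in the grid spanned by $P$. These boxes determine $\|w\|_*$, and a point has at most $(n+1)^d$ patterns of membership in them. So the number of possibilities for $\tau$ and $(Q(A))_{A\in\mathcal G}$ is at most
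\[
(4an+1)\binom{n+\lfloor5a\eta n\rfloor}{n}e^{\eta n}<e^{\ve n/2},
\]
if $\eta$ is small and $n$ is large. Each possibility confines $(w(A))_{A\in\mathcal G}$ to a fixed translate of $[-D,D]^{\mathcal G}$. By Anderson's inequality this has probability at most $e^{-\ve n}$. Hence some admissible $w$ avoids all of them.
\end{proof}

We need two kinds of sets of small cost. The first are Cartesian products.

\begin{lemma}\label{l4}
Let $d=d_1+\dots+d_j$, $N\ge N_1\cdots N_j$, $1\le D_i\le\Det(N_i,d_i)$ and $D=D_1\cdots D_j$. If $D\ge Cd\log(N+1)\sum_i2^{d_i}D_i^2$, then $\Delta(N,d)\ge cD$.
\end{lemma}

\begin{proof}
Let $P_i$ be a set of $n_i\le N_i$ points attaining $\Det(N_i,d_i)$, so that $n_i\ge D_i^2$. Put $P=\prod P_i$ and $n=\prod n_i\ge D^2$. The Kronecker product of the extremal matrices is a box matrix for $P$, with determinant at least $D^n$ in absolute value. Bounding the Gaussian density by its maximum gives $\p(\|w\|_*\le D)\le(2/\pi)^{n/2}$.

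The indicator of a point of $P_i$ is a signed sum of $2^{d_i}$ anchored boxes. So $g=\sum_i(1-\one_{P_i}(x^{(i)}))$ shows that $P$ has cost at most $V=\sum2^{d_i+1}n_i$. As $n/n_i\ge D^2/D_i^2$, we get $VD/n\le\sum2^{d_i+1}D_i^2/D$. Now apply Lemma~\ref{l3} and \eqref{place}.
\end{proof}

The second kind are unions of small random grids. Membership in such a set can be tested on two coordinates at a time, which makes its cost small when $d\ge3$.

\begin{lemma}\label{l5}
There are absolute constants $C_0\ge1$ and $\ve_0,c>0$ with the following property. For $d\ge3$ and $L\ge C_0d^2\log d$, some set $P\subset[0,1]^d$ of at most $e^L/L^3$ points satisfies the hypotheses of Lemma~\ref{l3} with $\ve=\ve_0$ and $D=c\,\Phi(L,d)$.
\end{lemma}

The proof is in Section~\ref{s6}. For fixed $d$, and for sets without a cost condition, Gaussian small ball estimates of this kind are the main step in \cite{Wen,Lei}. Those papers also remove a low-frequency subspace. Lei, following work of Neumayer and T.~Ullrich on the Brownian sheet (see \cite{BNU}), controls overlaps up to moments of order $\log N$. Estimate \eqref{mgf} below plays the same role, uniformly in $d$.

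\section{The inverse of the discrepancy}\label{s4}

Let $n^*(d,\ve)$ be the least $N$ with $\Delta(N,d)\le\ve N$. It measures the number of nodes needed for accuracy $\ve$ with the worst measure. By \eqref{AD} it is at most $Cd\ve^{-2}$. The exponent of $1/\ve$ passes from $1$ to $2$ on the scale $d\asymp\log(1/\ve)$.

\begin{corollary}
Let $\ve\to0$ and $d/\log(1/\ve)\to a\in[0,\infty]$. If $a<\infty$, then $n^*(d,\ve)=\ve^{-\beta+o(1)}$, where $\beta$ is the unique solution of $\beta(1-f(a/\beta))=1$. Here $\beta=1$ if $a=0$, and $1<\beta<2$ otherwise. If $a=\infty$, then $n^*(d,\ve)=(d\ve^{-2})^{1-o(1)}$.
\end{corollary}

\begin{proof}
We have $n^*\ge1/(2\ve)$. Theorem~\ref{th4} gives $\Delta(N,d)\ge\Delta(N,N)\ge cN$ for $N\le d$, so $n^*>d$ for small $\ve$. Put $L=\log n^*$. Theorem~\ref{th1} at $N=n^*$ and $N=n^*-1$ yields
\[
\log(\sqrt d/\ve)=\big(1-f(d/L)+o(1)\big)L .
\]
For $a<\infty$ this proves the claim, because $\beta(1-f(a/\beta))$ is continuous and strictly increasing in $\beta$. For $a=\infty$ the bound $n^*\le Cd\ve^{-2}$ gives $d/L\to\infty$, so $f(d/L)\to\frac12$.
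\end{proof}

\section{Open problems}\label{s5}

Our results fall short of determining $\Delta(N,d)$ up to an absolute constant for all $N$ and $d$. The function $f$ is given by a limit of extremal determinants, and we have no closed formula for it.

The largest gap is in Theorem~\ref{th4}. Is its lower bound the truth, so that $\frac12-f(\alpha)\asymp1/\log\alpha$? The zeros of a box matrix can be any union of $d$ combinatorial rectangles. A matching improvement of Lemma~\ref{l2} would therefore give strong bounds on the correlation of such unions with every Hadamard matrix. Bounds of this type are a central difficulty in communication complexity.

Theorem~\ref{th3} does not cover $d=2$, where our grids have too large a cost. Finally, we do not know whether $\Delta(N,d)/\Phi(\log N,d)$ converges for fixed $d\ge3$.

\section{Proofs}\label{s6}

\begin{proof}[Proof of Theorem~\ref{th2}]
Put $k=d-1$, $\Lambda=\log n+5k$ and $\Gamma=\Lambda^k/(\pi^kk!)$. We show that for $n\ge2$
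\begin{equation}\label{disc}
\disc(n,d)\le29\,\Gamma\sqrt{\Lambda\log d}.
\end{equation}
Doubling $n$ multiplies the right side by at most $2^{(k+1/2)/(5k)}\le2^{0.3}$. Since $29\sum_{j\ge1}2^{1-0.7j}<100$, the theorem then follows from \eqref{transfer}.

Breaking ties only enlarges the set system, so we may replace all coordinates by distinct ranks in $\{1,\dots,n\}$. As in \cite{Nik}, order the points by the last coordinate. We have to control all partial sums over boxes in the first $k$ coordinates.

Let $B=d^{2\Lambda/k}$ and $s=\max(1,\lfloor n/B\rfloor)$. Round the corner of a box down to multiples of $s$, one coordinate at a time. This splits the box into a rounded box and $k$ remainders. The nonempty rounded boxes form a family $\F_0$ with $|\F_0|\le(2B)^k$ and $\gamma_2(\F_0)\le\Gamma$, by Lemma~\ref{l1}.

If $s=1$ there are no remainders. Otherwise the $i$-th remainders form a family $\F_i$ of at most $n^k$ sets. Each is the trace of an anchored box on a slab $hs<x_i\le(h+1)s$. So the matrix of $\F_i$ is a direct sum of box matrices with at most $s$ columns, and Lemma~\ref{l1} gives
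\[
\gamma_2(\F_i)\le\Gamma\Big(1-\frac{\log B}\Lambda\Big)^k\le\Gamma d^{-2}.
\]
Concatenate these factorizations, scaling the column vectors by $2^{-1/2}$ for $\F_0$ and by $(2k)^{-1/2}$ for the other families. The points receive vectors of norm at most $1$. The row vectors $u_A$ have norm at most $\sqrt2\,\Gamma$ on $\F_0$, and at most $\sqrt{2k}\,\Gamma d^{-2}$ elsewhere. Let $K$ be the set of all $y$ with
\[
|\langle u_A,y\rangle|\le2\Gamma\sqrt{3.45\,\Lambda\log d}\quad(A\in\F_0),\qquad
|\langle u_A,y\rangle|\le2\Gamma d^{-2}\sqrt{kd\Lambda}\quad(A\in\F_i,\ i\ge1).
\]
We have $\log(4n|\F_0|)\le3.45\,\Lambda\log d$ and $\log(4n\cdot kn^k)\le d\Lambda$. The two-sided Gaussian tail bound $e^{-x^2/2}$ shows that $K$ has measure at least $1-\frac1{2n}$. Banaszczyk's theorem on partial sums gives
\[
\disc(n,d)\le10\,\Gamma\sqrt\Lambda\,\big(\sqrt{3.45\log d}+(k/d)^{3/2}\big).
\]
As $k/d\le\min(1,\log d)$, this implies \eqref{disc}.
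\end{proof}

\begin{proof}[Proof of Lemma~\ref{l5}]
The constant $C_0$ is chosen last. It makes $d^2\log^2L/(L\log d)$, and hence $d^2\log L/L$, as small as we wish. Put
\[
b=\lceil L^5\rceil,\quad k_0=\lceil L^6\rceil,\quad\ell=L-10d\log L,\quad Y=k_0^de^\ell,\quad H=\frac{\ell^{d-1}}{(d-1)!},\quad\Lambda=\ell\log d .
\]
Then $(\ell+x)^d\asymp L^d$ for $|x|\le20d\log L$.

For $k\ge1$ let $\bar k=k-\frac12$, $e_k(x)=\sqrt2\cos\pi\bar kx$ and $\phi_k(x)=\sqrt2\sin\pi\bar kx$. For $\kk\in\mathbb N^d$ let $e_\kk,\phi_\kk$ be the tensor products, and let $[\kk]=\prod\bar k_i$. Both systems are orthonormal bases, and
\begin{equation}\label{svd}
\one_{[0,t]}(x)=\sum_\kk\frac{\phi_\kk(t)e_\kk(x)}{\pi^d[\kk]}
\end{equation}
in $L^2$ of either variable, for each fixed value of the other. Let
\[
\B=\{\kk:\min_ik_i>k_0,\ Y\le[\kk]\le eY\},\qquad m=|\B|,\qquad I=[1/b,1-1/b]^d .
\]
The cube $I$ has volume at least $\frac12$.

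\medskip\emph{Step 1: counting frequencies.}
Call a sequence $a_k\ge0$ \emph{flat} if $|\sum_{k_0<k\le j}(a_k-1)|\le b$ for all $j$. The sequences $1$ and $1+b\one[k=l]$ are flat. So is $\phi_k(t_i)^2=1-\cos2\pi\bar kt_i$ for $t\in I$.

For a flat sequence, place the mass $a_k/\bar k$ at $\log(\bar k/k_0)$ for each $k>k_0$. By partial summation, the mass of $[0,x]$ differs from $x$ by at most $Cb/k_0\le1/(4d)$. So this measure is the image of Lebesgue measure on $(0,\infty)$ under a map moving points by at most $1/(4d)$. We call this the \emph{comparison}. Applied in each coordinate, it gives for any $d$ flat sequences
\begin{equation}\label{flat}
\sum_{\kk\in\B}\prod_ia^{(i)}_{k_i}\asymp YH\asymp m .
\end{equation}

We also count unrestricted frequencies. The masses $1/\bar k$ at $\log2\bar k$, $k\ge1$, have distribution function at most $x+2$. So their $j$-fold convolution has distribution function at most $(x+2j)^j/j!$. Since $\#\{k:\bar k\le y\}\le2y$, summing first over $k_d$ gives
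\begin{equation}\label{count}
\#\{\kk:[\kk]\le uY\}\le2uY\frac{(\log(uY)+3d)^{d-1}}{(d-1)!}\le Cm\max(u,u^{3/2})\qquad(uY\ge1).
\end{equation}

\medskip\emph{Step 2: a kernel estimate.}
For $s,t\in I$ let $K(s,t)=m^{-1}\sum_{\kk\in\B}\phi_\kk(s)\phi_\kk(t)$. By \eqref{flat}, $K(t,t)\asymp1$. If $t$ is uniform on $I$, orthogonality gives $\E_tK(s,t)^2\le C/m$. We show that for $\lambda=c\Lambda$ with small $c$,
\begin{equation}\label{mgf}
\E_t\cosh(\lambda K(s,t))\le1+C\lambda^2/m\qquad(s\in I).
\end{equation}
Put $\beta_i=\log(1/|s_i-t_i|)$ and $y=(\sum\beta_i-\ell+1)_+$.

First consider the $\kk$ for which $i$ is the first index with $\bar k_i>L^3e^{\beta_i}$. When the other coordinates are fixed, $k_i$ runs over an interval. The sum of
\[
\phi_k(s_i)\phi_k(t_i)=\cos\pi\bar k(s_i-t_i)-\cos\pi\bar k(s_i+t_i)
\]
over an interval is at most $2e^{\beta_i}$ in modulus. If our interval is nonempty, then $e^{\beta_i}\le eYL^{-3}/\prod_{j\ne i}\bar k_j$ and $\sum_{j\ne i}\log(\bar k_j/k_0)\le\ell+1$. Bound the remaining factor by the mean of $\prod_{j\ne i}\phi_{k_j}(s_j)^2$ and $\prod_{j\ne i}\phi_{k_j}(t_j)^2$, and use the comparison in $d-1$ coordinates. These $\kk$ contribute at most $CL^{-3}YH/m$ to $|K|$. Summed over $i$, this is at most $CdL^{-3}$.

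In the same way, the other $\kk$ contribute at most $C\Theta/H$, where $\Theta$ is the volume of
\[
\{r\in\R^d:0\le r_i\le\beta_i,\ \ell-1\le\textstyle\sum r_i\le\ell+2\}.
\]
We claim that $\Theta\le CH\min(1,y^2/\Lambda^2)$. The bound $\Theta\le CH$ is clear, and it settles the case $y\ge\Lambda/2$. The reflection $r_i\mapsto\beta_i-r_i$ gives $\Theta\le3H(y/\ell)^{d-1}$. This settles the case $y\le\ell/2$, since $d\ge3$. In the remaining case put $\theta=(d-1)/\ell$. Stirling's formula and the inequality of the means give
\[
\Theta\le3e^{\theta(\ell+2)}\prod_{i<d}\frac{1-e^{-\theta\beta_i}}\theta
\le C\sqrt d\,H\exp\big(-(d-1)e^{-\sum\beta_i/\ell}\big)\le C\sqrt d\,He^{-c\sqrt d}.
\]
This is at most $CH/\log^2d\le CHy^2/\Lambda^2$, as claimed.

For small $c$ we conclude that $\lambda|K|\le\frac12+\frac12\min(y,y^2/\Lambda)$. In particular $\lambda|K|\le1$ unless $y\ge\sqrt\Lambda$. The density of $\sum\beta_i$ at $x$ is at most $2^{d+1}x^{d-1}e^{-x}/(d-1)!$. Hence
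\[
\E_t\big[e^{\lambda|K|};\,y\ge\sqrt\Lambda\,\big]\le C2^dHe^{-\ell-\sqrt\Lambda/4}\le1/m,
\]
because $Cm2^dHe^{-\ell}\le L^{10d}$ and $\sqrt\Lambda\ge40d\log L$. On the complement we use $\cosh x\le1+x^2$. This proves \eqref{mgf}.

\medskip\emph{Step 3: many separated sums of boxes.}
Let $J=\lceil c_1m/\lambda\rceil$ with a small constant $c_1$. Take independent uniform points $t_1,\dots,t_J\in I$ and independent random signs $\epsilon_j$. Put
\[
v=J^{-1/2}\sum_j\epsilon_j\one_{[0,t_j]},\qquad
\zeta=m^{-1/2}\Big(\sum_j\epsilon_j\phi_\kk(t_j)\Big)_{\kk\in\B},\qquad
F(s)=\sum_j\epsilon_jK(s,t_j).
\]
The off-diagonal part of $|\zeta|^2=\sum\epsilon_i\epsilon_jK(t_i,t_j)$ has variance at most $CJ^2/m$. So $c_2J\le|\zeta|^2\le CJ$ with probability at least $0.9$, where $c_2$ does not depend on $c_1$. By \eqref{mgf} and Markov's inequality, with probability at least $0.9$,
\[
\E_s\cosh(\lambda F(s))\le10e^{CJ\lambda^2/m}\le e^{c_2\lambda/4},
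\]
provided $c_1$ is small.

Fix an outcome with both properties, and let $\zeta'$ be an independent copy. Then $\langle\zeta,\zeta'\rangle=\sum\epsilon_j'F(t_j')$, and Chernoff's bound gives
\[
\p\big(|\zeta'-\zeta|\le|\zeta|/2\big)\le\p\big(\langle\zeta,\zeta'\rangle\ge c_2J/2\big)\le e^{-c_2\lambda J/4}\le e^{-c_3m}.
\]
Let $\hat v=(\int ve_\kk)_{\kk\in\B}$ and $\rho=\sqrt m/(\pi^dY)$. By \eqref{svd}, $\hat v_\kk=\sqrt{m/J}\,\zeta_\kk/(\pi^d[\kk])$. Choosing outcomes greedily, we find in every event of probability at least $0.9$ at least $\frac12e^{c_3m}$ outcomes with
\begin{equation}\label{sep}
|\hat v|\le C\rho,\qquad|\hat v-\hat v'|\ge c_4\rho\quad(v\ne v').
\end{equation}

\medskip\emph{Step 4: the point set.}
Let $\eta$ be a small constant. Call $\bl$ \emph{low} if $[\bl]\le\eta Y$, and \emph{high} otherwise. By \eqref{count} there are at most $C\eta m$ low frequencies, and
\begin{equation}\label{tail}
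\sum_{\bl\text{ high}}(\pi^d[\bl])^{-2}\le C\rho^2/\eta .
\end{equation}
Let $n$ be a multiple of $b^d$ in $[m/\eta^2,2m/\eta^2]$. By \eqref{flat}, $e^{L/2}\le n\le e^L/L^3$. Let $P$ be the union of $n/b^d$ grids $X_1^h\times\dots\times X_d^h$. Each $X_i^h$ consists of $b$ uniform points of $[0,1]$, and all these points are independent. Almost surely they are distinct, and then
\[
g(x)=\sum_{i=2}^d\Big(1-\sum_h\one[x_1\in X_1^h,\ x_i\in X_i^h]\Big)
\]
shows that $P$ has cost at most $V=5dnb^{2-d}$. As $b^{d-2}\ge L^{d+2}$, the condition $VDd\log(n+1)\le n$ holds for all $D\le L^d$.

Write $\langle\cdot,\cdot\rangle_P$ for the inner product of the uniform probability measure on $P$. We have $\int e_k^2e_l^2=1$ for $k\ne l$, and $\int e_k^4=\frac32$. The average over one grid factorizes over the coordinates, and the grids are independent. Hence
\[
\E\big(\langle e_\bl,e_\kk\rangle_P-\one[\kk=\bl]\big)^2\le\frac1n\prod_i\big(1+b\one[k_i=l_i]\big).
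\]
By \eqref{flat}, the sum of the right side over $\kk\in\B$ is at most $Cm/n$ for every $\bl$.

Let $v^{\rm lo}$ be the low-frequency part of $v$, and put $\tilde v=(\langle v-v^{\rm lo},e_\kk\rangle_P)_{\kk\in\B}$. Average over the signs, and apply Parseval's identity in $t$ to \eqref{svd}. With \eqref{tail} this gives
\[
\E_P\E_v|\tilde v-\hat v|^2\le\frac{Cm}n\sum_{\bl\text{ high}}(\pi^d[\bl])^{-2}\le C\eta\rho^2 .
\]
Define $R\colon\R^\B\to\R^P$ by $R\xi=n^{-1/2}\sum\xi_\kk e_\kk|_P$, so that $\E\|R\|_2^2=m$. Fix a set $P$ with $\|R\|_2^2\le3m$ and $\E_v|\tilde v-\hat v|^2\le C\eta\rho^2$. For small $\eta$ we have $|\tilde v-\hat v|\le c_4\rho/4$ with probability at least $0.9$. By \eqref{sep} there are at least $\frac12e^{c_3m}$ functions $v$ whose vectors $\tilde v$ have norm at most $C\rho$ and mutual distances at least $c_4\rho/2$.

\medskip\emph{Step 5: the Gaussian estimate.}
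At most $3\eta m$ singular values of $R$ exceed $\eta^{-1/2}$. So there is a subspace $E\subset\R^\B$ of codimension at most $C\eta m$ on which $|R\xi|\le\eta^{-1/2}|\xi|$, and on which $R\xi\perp e_\bl|_P$ for all low $\bl$. For $\xi\in E$,
\[
\sqrt n\,\langle\xi,\tilde v\rangle=\sum_{p\in P}(R\xi)_p\,v(p)\le\sqrt J\,\|R\xi\|_* .
\]
The ball of radius $C\rho$ in $E^\perp$ is covered by $e^{C\eta m}$ sets of diameter $c_4\rho/4$. Fix $\eta$ small enough. By the pigeonhole principle, at least $e^{c_3m/2}$ of the vectors $\tilde v$ have projections to $E$ at mutual distances at least $c_4\rho/4$.

Let $\xi$ be standard Gaussian in $E$. By Sudakov's minoration, $\max_v\langle\xi,\tilde v\rangle$ has mean at least $c\rho\sqrt m$. It is a $C\rho$-Lipschitz function of $\xi$. By Gaussian concentration it falls below half its mean with probability at most $e^{-cm}$; see \cite{LT} for both facts. The covariance of $\sqrt\eta\,R\xi$ is at most the identity, so Anderson's inequality yields
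\[
\p\big(\|w\|_*\le c\rho\sqrt{\eta nm/J}\,\big)\le e^{-cm}\le e^{-\ve_0n}.
\]
Finally, $\rho\sqrt{\eta nm/J}\asymp\sqrt\Lambda\,m/(\pi^dY)\asymp\sqrt\Lambda\,H/\pi^d\asymp\Phi(L,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We begin with the single measure. For each integer $j$ with $j\log2\ge C_0d^2\log d$, let $\nu_j$ be given by Lemmas~\ref{l5} and~\ref{l3} with $L=j\log2$. Let $T_j$ be the coordinatewise increasing affine map of the cube onto
\[
[2^{-2j-1},2^{-2j}]\times[1-2^{-2j},1-2^{-2j-1}]\times[0,1]^{d-2}.
\]
The measure $\sum_j2^{-j}\nu_j\circ T_j^{-1}$ has mass at most $\sum_j(j\log2)^{-3}<1$. Add an atom at $(1,\dots,1)$ to obtain a probability measure $\mu$.

The box $[0,T_j(t)]$ meets none of the other pieces, so it has measure $2^{-j}\nu_j([0,t])$. Given $N\in[2^j,2^{j+1})$ points, keep those in $[0,T_j(1,\dots,1)]$, apply $T_j^{-1}$, and replace negative coordinates by $0$. The resulting counting measure $Q$ satisfies
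\[
ND_N^*\ge\|Q-2^{-j}N\nu_j\|_*\ge c\,\Phi(\log N,d).
\]
This proves both assertions when $\log N\ge2C_0d^2\log d$.

For larger $d$ we take products. Every vector in $[0,1]^P$ lies within $\|\cdot\|_*$-distance $\disc(|P|,d)$ of $\{0,1\}^P$, by \cite{LSV}. So Lemmas~\ref{l3} and~\ref{l5} and \eqref{mat} give
\begin{equation}\label{detlow}
\Det(e^x,k)\ge\frac{c\,\Phi(x,k)}{kx^{3/2}}\qquad(k\ge3,\ x\ge C_0k^2\log k).
\end{equation}
Now let $L=\log N<2C_0d^2\log d$, and put $u=L/d$. By hypothesis $u$ is large. Moreover $d\ge u/(2C_0\log u)$. Put $d_0=\lfloor u/(20C_0\log u)\rfloor$ and $j=\lfloor d/d_0\rfloor\ge10$. Write $d=d_1+\dots+d_j$ with $d_0\le d_i\le2d_0$.

Estimate \eqref{detlow} applies with $k=d_i$ and $x=ud_i$. By Stirling's formula,
\[
\Det(e^{ud_i},d_i)\ge D_i:=u^{-C}(eu/\pi)^{d_i},\qquad u^{d_i/2}\le D_i\le u^{d_i}.
\]
Thus $\prod D_i\ge u^{d/2}$, whereas $\sum2^{d_i}D_i^2\le d\,2^{d/5}u^{2d/5}$. Lemma~\ref{l4} therefore applies, and it gives $\Delta(N,d)\ge cu^{-Cj}(eu/\pi)^d$. To finish, note that $\Phi(L,d)\le Cd^2(eu/\pi)^d$, that $d\le u^j$, and that $j\log u\le Cd\log^2u/u$.
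\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
\emph{Upper bound.} Let $\delta=c(\alpha\log^3\alpha)^{-1/2}$ with small $c$, and let $\beta=N^{-\delta/2}$. By Lemma~\ref{l2}, a box matrix with $n\ge N$ columns factors as $\langle u_A,v_p\rangle$ with $|u_A|\le\beta\sqrt n$ and $|v_p|\le1$.

Anchored boxes have VC dimension $d$. By Haussler's theorem \cite{Hau}, for $0<r\le1$ their incidence vectors have an $r\sqrt n$-net of size at most $(C/r)^{Cd}$. Take such a net $\mathcal N$ for $r=\beta$, and let $A'\in\mathcal N$ be nearest to $A$. Consider the seminorm
\[
\psi(y,z)=\max_{A\in\mathcal N}|\langle u_A,y\rangle|+\max_A|\langle\one_A-\one_{A'},z\rangle| .
\]
Its Gaussian mean is at most $C\beta\sqrt{nd\log(e/\beta)}$. This follows from the union bound for the first term, and from Dudley's entropy integral \cite{LT} for the second.

Let $\mathbf e_p$ be the standard basis of $\R^n$. Apply Banaszczyk's theorem to the vectors $(v_p,\mathbf e_p)/\sqrt2$ and to the set where $\psi$ is at most twice its mean. The resulting signs satisfy
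\[
|\chi(A)|\le\psi\Big(\sum_p\chi_pv_p,\chi\Big)\le C\sqrt{nd\beta}
\]
for all $A$. Now \eqref{transfer} gives $\Delta(N,d)\le C\sqrt{dN}\,N^{-\delta/4}$.

\emph{Lower bound.} For bounded $\alpha$ it follows from $\Delta\ge\frac12$ by enlarging $C$. So let $\alpha$ be large, write $L=\log N$, and put
\[
j=\Big\lceil\frac L{\log(d/(4L))}\Big\rceil,\qquad M_0=\lfloor d/2\rfloor,\qquad M_1=\dots=M_j=M=\lfloor(N/M_0)^{1/j}\rfloor .
\]
Then $M_0+jM\le d$, and $n=M_0M^j$ lies in $[2^{-j}N,N]$. We work in dimension $M_0+jM$. Let $P$ be the product of the sets of standard unit vectors in $\{0,1\}^{M_i}$, $0\le i\le j$. Let $\nu$ give mass $\frac12$ to each point of $P$.

Let $Q$ be a counting measure, and put $E=\|Q-\nu\|_*$. We test only closed boxes whose corners have coordinates $0$ or $1$. So we may round all nonzero coordinates in $Q$ up to $1$. Let $r_i(x)$ be the number of ones in block $i$ of $x$. For $0<\rho\le1$ the function $\rho^{r_i(x)}$ is an average of indicators of such boxes. Hence
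\[
g=16\sum_i\big(2^{-r_i}-\tfrac12\big)^2
\]
is a combination of them with total absolute coefficient at most $36(j+1)$. It vanishes on $P$ and is at least $1$ at all other vertices of the cube. So at most $36(j+1)E$ points of $Q$ lie outside $P$.

The vector $z=Q|_P-\nu$ has entries of modulus at least $\frac12$. Its sum over any product subset of $P$ is at most $37(j+1)E$ in modulus. Take independent random sign vectors $\epsilon^1,\dots,\epsilon^j$. The $j$-fold Khintchine inequality gives
\[
\tfrac12c^jM_0M^{j/2}\le\E\sum_{a_0}\Big|\sum_{a_1,\dots,a_j}z_{a_0\dots a_j}\epsilon^1_{a_1}\cdots\epsilon^j_{a_j}\Big|\le2^{j+1}\cdot37(j+1)E .
\]
For the last step, split each of the $j+1$ index sets according to sign. Thus $E\ge c^j\sqrt{M_0n}\ge c^j\sqrt{dN}$, with a smaller $c$. Since $j\le1+CL/\log\alpha$, the assertion follows from \eqref{place}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
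Put $\Det(n,0)=1$ and $h(x,y)=\log\Det(e^x,\lfloor y\rfloor)$. Then $0\le h(x,y)\le x/2$, and $h$ is non-decreasing in both variables. Kronecker products show that $h$ is superadditive. By Fekete's lemma we may define
\[
f(\alpha)=\lim_{x\to\infty}\frac{h(x,\alpha x)}x=\sup_{x>0}\frac{h(x,\alpha x)}x .
\]
This function is non-decreasing, and superadditivity makes it concave. We claim that for each fixed $\alpha>0$,
\begin{equation}\label{limit}
\Delta(N,\lfloor\alpha\log N\rfloor)=N^{f(\alpha)+o(1)}.
\end{equation}

For $n\ge N$ we have $\Det(n,\lfloor\alpha\log N\rfloor)\le n^{f(\alpha)}$. So the upper bound in \eqref{limit} follows from \eqref{mat} and \eqref{transfer}.

The lower bound is trivial if $f(\alpha)=0$. Otherwise fix $x$ with $h(x,\alpha x)>0$. Use Lemma~\ref{l4} with $j=\lfloor\log N/x\rfloor$ equal factors $N_i=e^x$, $d_i=\lfloor\alpha x\rfloor$ and $D_i=e^{h(x,\alpha x)}$. Its hypothesis holds for large $N$, since $D$ grows exponentially in $j$ and the other side only polynomially. We obtain the exponent $h(x,\alpha x)/x-o(1)$. Taking the supremum over $x$ proves \eqref{limit}.

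By \eqref{limit} and Stirling's formula, Theorems~\ref{th2} and~\ref{th3} give the expansion of $f$ at $0$. Theorem~\ref{th4} gives the bounds for $\alpha\ge2$. In particular $f$ is continuous at $0$, and it tends to $\frac12$ without attaining this value. Being concave and non-decreasing, it is therefore continuous and strictly increasing.

Since $\Delta$ is monotone in $d$ and at least $\frac12$, \eqref{limit} gives the asserted formula uniformly for $1\le d\le\alpha_1\log N$, for each fixed $\alpha_1$. In this range $\sqrt d=N^{o(1)}$. For $\alpha_1\log N\le d\le N$, Theorem~\ref{th4} shows that both $f(d/\log N)$ and $\log(\Delta(N,d)/\sqrt d)/\log N$ are within $C/\log\alpha_1+o(1)$ of $\frac12$. Letting $\alpha_1\to\infty$ completes the proof.
\end{proof}

\end{document}
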